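\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\WS}{WS}
\DeclareMathOperator{\WA}{WA}
\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\urk}{urk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Vect}{span}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\Kb{\overline{\K}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calD{\mathcal{D}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{Not}[theo]{Notation}

\title{The optimal compression threshold for spaces of symmetric or alternating matrices with bounded rank}
\author{Claude}
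\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r<n$ be positive integers and $\K$ be a field. We find the greatest dimension of an affine space of $n$ by $n$ alternating (or symmetric) matrices over $\K$ that has rank at most $r$ and lies in no compression space. The result holds in every characteristic when $\#\K>r+1$. If $r\geq 130$, it holds for alternating matrices as soon as $\#\K\geq 4$, and for symmetric matrices in characteristic not $2$ as soon as $\#\K\geq 7$. Over these fields it improves theorems of Loewy and de Seguins Pazzis, and it cannot be improved further.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Fix a field $\K$ and integers $0\leq r<n$. We write:
\begin{itemize}
\item $\Mats_n(\K)$ for the space of symmetric $n$ by $n$ matrices over $\K$;
\item $\Mata_n(\K)$ for the space of alternating ones (skew-symmetric, with zero diagonal);
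\item $\urk\calS$ for the \textbf{upper-rank} of a set $\calS$ of matrices, the greatest rank of its elements.
\end{itemize}
The sets $P\calS P^T$, with $P$ invertible, are said to be \textbf{congruent} to $\calS$. For $2s+t\leq n$, let $\WS_{n,s,t}(\K)$ and $\WA_{n,s,t}(\K)$ consist, respectively, of the symmetric and of the alternating $n$ by $n$ matrices of the shape
$$\begin{bmatrix}
[?]_{s\times s} & [?] & [?]\\
[?] & [?]_{t\times t} & [0]\\
[?] & [0] & [0]
\end{bmatrix}.$$
This notation is taken from \cite{dSP2}. The dimensions of these spaces are
$$s_{n,s,t}=\binom{s+1}{2}+s(n-s)+\binom{t+1}{2}\quad\text{and}\quad a_{n,s,t}=\binom{s}{2}+s(n-s)+\binom{t}{2}.$$
In characteristic $2$, let $\WS'_{n,s,t}(\K)$ be the subspace of $\WS_{n,s,t}(\K)$ in which the middle block is alternating. The spaces of these three kinds are the \textbf{compression spaces}.

\begin{Def}
For even $r$, a subset of $\Mata_n(\K)$ is \textbf{$r$-compressed} if it is congruent to a subset of some $\WA_{n,s,r+1-2s}(\K)$, with $0\leq 2s\leq r$.

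A subset of $\Mats_n(\K)$ is \textbf{$r$-compressed} if it is congruent to a subset of some $\WS_{n,s,r-2s}(\K)$ or, when $\K$ has characteristic $2$ and $r$ is even, of some $\WS'_{n,s,r+1-2s}(\K)$.
\end{Def}

An $r$-compressed set has upper-rank at most $r$. The converse is false, but it is known to hold for spaces of very large dimension, as it does for rectangular matrices \cite{Flanders,AL1}. After work of Meshulam \cite{Mesh1} and of Loewy and Radwan \cite{LR} on linear subspaces over large fields, the extremal case was settled over all fields.

\begin{theo}[de Seguins Pazzis \cite{dSP1}]\label{old1}
Write $r=2k+e$ with $e\in\{0,1\}$. An affine subspace of $\Mats_n(\K)$ with upper-rank at most $r$ has dimension at most $\max(s_{n,0,r},s_{n,k,e})$. For $e=0$, an affine subspace of $\Mata_n(\K)$ with upper-rank at most $r$ has dimension at most $\max(a_{n,0,r+1},a_{n,k,1})$. If equality holds and $\#\K>2$, the subspace is $r$-compressed.
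\end{theo}

Other proofs of parts of this theorem are given in \cite{Mesh2,Mokhtar}. Below the maximal dimension, the best general result that we know is the following extension of a theorem of Loewy \cite{Loewy}.

\begin{theo}[de Seguins Pazzis \cite{dSP2}]\label{old2}
Let $r=2k+e\geq 2$, and let $S$ be a linear space with $\urk S\leq r$. Then $S$ is $r$-compressed in each of the following cases:
\begin{enumerate}[(a)]
\item $S\subset\Mata_n(\K)$, $e=0$ and $\dim S>\max(a_{n,1,r-1},a_{n,k-1,3})$;
\item $S\subset\Mats_n(\K)$, $\#\K>2$ and $\dim S>\max(s_{n,1,r-2},s_{n,k-1,2+e})$.
\end{enumerate}
\end{theo}

These bounds are the dimensions at which the compression spaces with $0<s<k$ appear. They leave open the dimension at which spaces that are \emph{not} compressed appear, and this is what we determine. For alternating matrices with $(n,r)=(6,4)$, such spaces have been studied in detail in \cite{Comaschi,BB}.

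\subsection{Main results}

We begin with alternating matrices. If $n=r+1$ every subset of $\Mata_n(\K)$ is $r$-compressed, so we take $n\geq r+2$.

\begin{theo}[Alternating matrices]\label{mainalt}
Let $r=2k\geq 4$ and $n\geq r+2$, and set
$$\theta(n,r):=3+\max\bigl(a_{n,0,r-1},\,a_{n,k-2,3}\bigr).$$
Assume that $\#\K>k+1$, or that $\#\K\geq 4$ and $r\geq 130$. Then every affine subspace $\calS$ of $\Mata_n(\K)$ with $\urk\calS\leq r$ and $\dim\calS>\theta(n,r)$ is $r$-compressed.
\end{theo}

\begin{theo}[Symmetric matrices, characteristic not $2$]\label{mainsym}
Let $\K$ have characteristic not $2$, let $4\leq r<n$, and set
$$\theta(n,r):=\begin{cases}
3 & \text{if $r=4$,}\\
3+\max(s_{n,0,r-2},\,s_{n,k-2,3}) & \text{if $r=2k+1\geq 5$,}\\
3+\max(s_{n,0,r-2},\,s_{n,k-2,0}) & \text{if $r=2k\geq 6$.}
\end{cases}$$
Assume that $\#\K>r+1$, or that $\#\K\geq 7$ and $r\geq 130$. Then every affine subspace $\calS$ of $\Mats_n(\K)$ with $\urk\calS\leq r$ and $\dim\calS>\theta(n,r)$ is $r$-compressed.
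\end{theo}

\begin{theo}[Symmetric matrices, characteristic $2$]\label{mainsym2}
Let $\K$ have characteristic $2$, let $3\leq r<n$, and set
$$\theta(n,r):=\begin{cases}
1+\max(s_{n,0,r-1},\,s_{n,k-1,2}) & \text{if $r=2k+1$,}\\
3+\max(s_{n,0,r-2},\,s_{n,k-2,2}) & \text{if $r=2k$.}
\end{cases}$$
Assume that $\#\K>r+1$. Then every affine subspace $\calS$ of $\Mats_n(\K)$ with $\urk\calS\leq r$ and $\dim\calS>\theta(n,r)$ is $r$-compressed.
\end{theo}

\begin{theo}[Optimality]\label{optimal}
In each of these three situations, and with no assumption on $\#\K$, some linear subspace of dimension $\theta(n,r)$ has upper-rank at most $r$ and is not $r$-compressed.
\end{theo}

In every case $\theta(n,r)$ is less than the bound of Theorem \ref{old2}. For alternating matrices, the two terms of the maximum are lowered by $n-4$ and $n-k-2$, respectively. For instance, when $(n,r)=(100,10)$, Theorem \ref{old1} deals with dimension $485$, Theorem \ref{old2} with dimensions above $393$, and Theorem \ref{mainalt} with dimensions above $300$.

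Some restriction on the field is necessary. Theorem \ref{mainalt} fails over $\F_2$ and $\F_3$, and Theorem \ref{mainsym} fails over $\F_3$ (Section \ref{smallexamples}). Apart from those fields, Theorem \ref{mainalt} leaves out only finitely many pairs $(\K,r)$, and so does Theorem \ref{mainsym} if $\F_5$ is also set aside. We have not settled these remaining cases, nor that of symmetric matrices in characteristic $2$ with $\#\K\leq r+1$. For them we do not improve on Theorem \ref{old2}.

\subsection{Main strategy}

View the matrices as bilinear forms. If the upper-rank drops by $2$ on some hyperplane, we restrict to that hyperplane and use induction. This step is modelled on Atkinson and Lloyd's reduction to primitive spaces \cite{AL2}. If there is no such hyperplane, we show that nothing is lost by restricting to a \emph{general} hyperplane. We may then assume that $n=r+2$ (alternating forms) or $n=r+1$ (symmetric forms).

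In that situation we bound the annihilator of the space from below. It contains many tensors of rank at most $2$, which come from the variety swept out by the kernels of the forms, and we count them along a general flag. This is in the spirit of Castelnuovo's count of the quadrics through a variety, and of Meshulam's use of leading entries \cite{Mesh1}.

Over a small field, we prove by counting that the upper-rank of a large space does not increase when scalars are extended. For this we borrow the spaces $S_H$ and the extraction lemmas of \cite{dSP1}.

\subsection{Structure of the article}

Section \ref{tools} gathers the tools. The two critical situations are treated in Sections \ref{altsection} and \ref{symsection}. The theorems are proved for large fields in Section \ref{largesection}, and for small fields in Section \ref{smallsection}. Section \ref{examplesection} contains the examples.

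\section{Main technical tools}\label{tools}

\subsection{Apexes and compression pairs}

Set $E:=\K^n$. We work either in the \textbf{alternating setting}, where $r$ is even, $\eps:=2$ and $\pm$ means $-$, or in the \textbf{symmetric setting}, where $\eps:=1$ and $\pm$ means $+$. For a form $A$ and $v\in E$ we put $Av:=A(v,\cdot)\in E^*$, so that $\im A$ is the annihilator of $\Ker A$. For $x,y$ both in $E^*$ or both in $E$, we put $x\cdot y:=x\otimes y\pm y\otimes x$.

\begin{Not}
Let $S$ be a linear space of forms, $v\in E$, and $H$ be a hyperplane. We set
$$W_v:=\{w\in E:\ S(v,w)=0\},\qquad N(S):=\{u\in E:\ Su=0\},$$
so that $\dim W_v=n-\dim Sv$. The space of restrictions to $H\times H$ is written $S|_H$, and $S_H$ denotes the kernel of $S\to S|_H$.
\end{Not}

If $H=\Ker x$, every element of $S_H$ can be written $x\cdot y+\mu\,x\otimes x$, with $\mu=0$ in the alternating setting. By computing radicals one finds that, for every form $A$ and every non-zero $y\in E^*$,
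\begin{equation}\label{rank}
\rk A|_{\Ker y}=\begin{cases}
\rk A & \text{if $y\notin\im A$,}\\
\rk A-1 & \text{if $y=Aw$ and $A(w,w)\neq 0$,}\\
\rk A-2 & \text{if $y=Aw$ and $A(w,w)=0$.}
\end{cases}
\end{equation}

\begin{Def}
Let $\calS$ be a set of forms with $\urk\calS\leq r$. An \textbf{apex} of $\calS$ (relative to $r$) is a non-zero $y\in E^*$ such that $\urk\calS|_{\Ker y}\leq r-2$.
\end{Def}

A \textbf{compression pair} for $\calS$ is a pair of subspaces $V_1\subset V_2$ with $\calS(V_1,V_2)=0$, of one of the following kinds:
\begin{itemize}
\item First kind (symmetric setting): $\dim V_1+\dim V_2=2n-r$.
\item Second kind (alternating setting, or symmetric setting in characteristic $2$ with $r$ even): $\dim V_1+\dim V_2=2n-r-1$, and all the forms of $\calS$ are alternating on $V_2$.
\end{itemize}
Taking an adapted basis, we see that $\calS$ is $r$-compressed if and only if it has a compression pair.

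\subsection{General hyperplane sections}

In this subsection the field is algebraically closed. We use Bertini's theorem in the following form, valid in every characteristic \cite[Th\'eor\`eme 6.3]{Jouanolou}: a general hyperplane section of an integral projective variety of dimension $d\geq 1$ is reduced, and it is irreducible if $d\geq 2$.

\begin{lemme}\label{bertini}
Let $Z\subset E$ be an irreducible closed cone of dimension at least $2$, with linear span $F$, and let $Z^\circ$ be a dense open subcone. For a general hyperplane $H$, the set $Z^\circ\cap H$ is dense in $Z\cap H$ and spans $F\cap H$.
\end{lemme}

\begin{proof}
Density follows from a dimension count. Write $H=\Ker x$, and let $y\in E^*$ vanish on $Z\cap H$. The section of $\PP Z$ by $H$ is reduced, so $y/x$ is a regular function on $\PP Z$. It is therefore constant, and $y$ vanishes on $F\cap H$.
\end{proof}

\begin{lemme}\label{family}
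Let $(F_\tau)_{\tau\in T}$ be an algebraic family of subspaces of $E$, all of the same dimension $d\geq 2$, indexed by an irreducible variety $T$. Let $F$ be their sum and $H$ be a general hyperplane. For every dense open subset $T'$ of $T$, the spaces $F_\tau\cap H$ with $\tau\in T'$ and $F_\tau\not\subset H$ span $F\cap H$.
\end{lemme}

\begin{proof}
Apply Lemma \ref{bertini} to the closure of $\bigcup F_\tau$. It shows that $F\cap H$ is spanned by the projection of
$$I:=\{(\tau,v):\ v\in F_\tau\cap H\}.$$
The set $I$ has pure codimension $1$ in the vector bundle with fibres $F_\tau$. As $H$ is general, the locus where $F_\tau\subset H$ has codimension at least $2$ in $T$, so no component of $I$ lies over it. Over the rest of $T$, the set $I$ is a vector bundle. Hence $I$ is irreducible, and the pairs with $\tau\in T'$ and $F_\tau\not\subset H$ are dense in it.
\end{proof}

\begin{lemme}\label{cone}
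Let $D$ be an irreducible closed family of planes (two-dimensional subspaces) of $E$, with $\dim D\geq 2$. If some hyperplane includes no member of $D$, then all the members of $D$ share a non-zero vector.
\end{lemme}

\begin{proof}
The annihilators $P^\perp$, for $P\in D$, have dimension $n-2$. Their union $\Sigma$ is a proper irreducible closed cone in $E^*$, hence a hypersurface. As $\dim D\geq 2$, a general point $x$ of $\Sigma$ is smooth and lies on infinitely many $P^\perp$. These are hyperplanes of the tangent space $T_x\Sigma$, so their union is dense in it. Thus $\Sigma=T_x\Sigma=u^\perp$ for some $u\neq 0$, and $u$ lies in every $P\in D$.
\end{proof}

\subsection{The kernel variety}\label{kernelsection}

From here to the end of Section \ref{symsection}, the field $\K$ is infinite and $S$ is a linear space of forms with $\urk S=r<n$. Varieties are taken over the algebraic closure $\Kb$, and $S^\circ$ is the set of all rank $r$ elements of $S\otimes\Kb$. The $\K$-points are dense in $S^\circ$ and in the flag varieties, so general forms and flags can be chosen over $\K$. Apexes are always understood to be defined over $\K$.

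Let $Z$ be the closure of $\bigcup_{A\in S^\circ}\Ker A$, let $z:=\dim Z$, and let $U$ be the span of $Z$. The cone $Z$ is irreducible, and $U$ is defined over $\K$. The variety $\{(A,v):A\in S^\circ,\ Av=0\}$ has dimension $\dim S+n-r$, and its non-empty fibres over $Z$ have dimension $\dim S-\dim Sv$. Hence there is a dense open subcone $Z^\circ$ of $Z\smallsetminus\{0\}$ on which
\begin{equation}\label{dimW}
\dim Sv=z-(n-r).
\end{equation}
By semicontinuity, $\dim Sv\leq z-(n-r)$ for all $v\in Z$.

The next lemma is classical; it goes back to Flanders \cite{Flanders} and Atkinson \cite{Atk}.

\begin{lemme}\label{FA}
Let $A\in S^\circ$, $B\in S\otimes\Kb$ and $v\in\Ker A$. Then $Bv=Aw$ for some $w$ such that $A(w,w)=0$. In particular $B$ vanishes on $\Ker A\times\Ker A$.
\end{lemme}

\begin{proof}
Write $A=P\oplus 0$ with $P$ invertible, and $B=\begin{bmatrix}B_1&C\\ \pm C^T&D\end{bmatrix}$. The Schur complement in $A+tB$ vanishes, so $tD=\pm t^2C^T(P+tB_1)^{-1}C$ for almost all $t$. Therefore $D=0$ and $C^TP^{-1}C=0$, which is the statement.
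\end{proof}

\begin{lemme}\label{apexlemma}
A non-zero $y\in E^*$ is an apex of $S$ in each of the following cases:
\begin{enumerate}[(a)]
\item For all $A$ in a dense subset of $S^\circ$, we have $y=Aw$ with $A(w,w)=0$.
\item For all $A$ in a dense subset of $S^\circ$, we have $y\in(S\otimes\Kb)v$ for some $v\in\Ker A$.
\item $Sv=\K y$ for some $v\in E$ with $y(v)=0$.
\end{enumerate}
In the alternating setting, the apexes are the non-zero forms that vanish on $U$.
\end{lemme}

\begin{proof}
Case (a) and the last statement follow from \eqref{rank}, since an upper bound on the rank is a closed condition. Case (b) reduces to (a) by Lemma \ref{FA}. Case (c) reduces to (a) by taking for $w$ a multiple of $v$.
\end{proof}

\subsection{Restriction to a general hyperplane}

\begin{prop}\label{projection}
Assume that $S$ has no apex and that $n\geq r+2$. For a general hyperplane $H$, we have $S_H=\{0\}$, the space $S|_H$ has upper-rank $r$ and no apex, and $N(S|_H)=N(S)\cap H$.
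\end{prop}

\begin{proof}
Write $H=\Ker x$, and let $S'$ be the dense open set of all $A\in S^\circ$ such that $\Ker A\not\subset H$. For $A\in S'$, the form $A|_H$ has rank $r$ and kernel $\Ker A\cap H$. By Lemma \ref{family}, these kernels span $U\cap H$. Consequently:
\begin{itemize}
\item[$(*)$] If $y\in E^*$ vanishes on $\Ker A\cap H$ for all $A\in S'$, then $y-\lambda x$ vanishes on $U$ for some $\lambda\in\K$.
\end{itemize}

Let $G=x\cdot y+\mu\,x\otimes x\in S_H$. For $A\in S'$, choose $v\in\Ker A\smallsetminus H$. By Lemma \ref{FA}, $0=G(v,v')=x(v)y(v')$ for all $v'\in\Ker A\cap H$. By $(*)$ we can rewrite $G$ so that $y$ vanishes on $U$. Then $G(v,v)=0$ gives $\mu=0$, and $Gv=x(v)y$. Lemma \ref{apexlemma}(b) forces $y=0$, and so $G=0$.

Suppose next that $y|_H$ is an apex of $S|_H$. By \eqref{rank}, for each $A\in S'$ there is $w\in H$ such that $A(w,w)=0$ and $y-Aw$ vanishes on $H$. By $(*)$ we can assume that $y$ vanishes on $U$. Then $y-Aw$ vanishes on $H+\Ker A=E$. Thus $y$ is an apex of $S$, a contradiction.

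Finally, if $v\in N(S|_H)$ then $Sv\subset\K x$ and $x(v)=0$. Hence $Sv=0$ by Lemma \ref{apexlemma}(c).
\end{proof}

\section{Spaces of alternating matrices with no apex}\label{altsection}

\begin{prop}\label{corealt}
In the alternating setting, assume that $n=r+2$, that $S$ has no apex and that $N(S)=\{0\}$. Then $r\geq 4$ and $\dim S\leq\binom{r-1}{2}+3$.
\end{prop}

Having no apex means here that $U=E$, so we can assume that $\K$ is algebraically closed. Clearly $r\neq 0$. If $r=2$, the images of the non-zero elements of $S$ are planes, any two of which meet. They share a line or lie in a $3$-dimensional space, and both outcomes are excluded. Hence $n\geq 6$.

By Lemma \ref{apexlemma}(c),
\begin{equation}\label{delta2}
\dim W_u\leq n-2\quad\text{for every }u\neq 0.
\end{equation}
By \eqref{dimW}, for $v\in Z^\circ$ the space $W_v$ has dimension $n-z+2$. It contains $v$. In particular $z\geq 4$.

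Let $L\subset\Lambda^2E$ be the annihilator of $S$; thus $v\wedge w\in L$ if and only if $w\in W_v$. We must show that $\dim L\geq 3n-9$. Take a general hyperplane $H_1=\Ker x_1$ of $E$, then a general hyperplane $H_2=\Ker x_2$ of $H_1$, and set $L_i:=L\cap\Lambda^2H_i$. Since $S_{H_1}=\{0\}$, we have $L+\Lambda^2H_1=\Lambda^2E$, and hence $\dim L/L_1=n-1$. It remains to prove that $\dim L_1/L_2\geq n-3$ and $\dim L_2\geq n-5$.

\subsection{The inequality $\dim L_1/L_2\geq n-3$}

Contraction with $x_2$ identifies $L_1/L_2$ with a subspace $C$ of $H_2$. If $v\in H_1\smallsetminus H_2$, then $C$ includes $W_v\cap H_2$.

\medskip\noindent\textbf{Case 1: $z<n$.}
The cone $Z\cap H_1$ is irreducible and spans $H_1$. For general $v$ in it, the space $W_v\cap H_1$ contains $v$ and has constant dimension at least $2$. Lemma \ref{family}, applied in $H_1$, gives $C=H_2$.

\medskip\noindent\textbf{Case 2: $z=n$.}
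Here $v\mapsto\Lambda^2W_v$ is a rational map from $\PP E$ to $\PP L$. Represent it by a homogeneous polynomial map $\omega:E\to L$ with coprime coordinates. The zero set of $\omega$ has codimension at least $2$ in $E$, and so does its intersection with $H_1$ in $H_1$.

We have $v\wedge\omega(v)=0$ identically. By exactness of the Koszul complex, $\omega(v)=v\wedge\varphi(v)$ for a homogeneous polynomial map $\varphi:E\to E$. This map is not constant, for its value would be a non-zero vector of $N(S)$. Therefore $x_1\circ\varphi$ vanishes on some irreducible cone $Z'$ of codimension $1$ in $H_1$.

For general $v\in Z'$, the vectors $v$ and $\varphi(v)$ span a plane $P_v\subset H_1$ with $\Lambda^2P_v\subset L_1$. The sum of these planes includes $Z'$, so its dimension is at least $n-2$. Moreover $P_v\cap H_2\subset C$ whenever $P_v\not\subset H_2$. Lemma \ref{family} gives $\dim C\geq n-3$.

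\subsection{The inequality $\dim L_2\geq n-5$}

Let $\Gamma\subset\PP E$ be the set of all $[u]$ with $\dim W_u=n-2$. It is closed, by \eqref{delta2}.

\medskip\noindent\textbf{Case 1: $\dim\Gamma\geq 2$.}
Then $H_2$ contains a vector $u$ with $[u]\in\Gamma$. The space $L_2$ includes $u\wedge(W_u\cap H_2)$, whose dimension is at least $n-5$.

\medskip\noindent\textbf{Case 2: $\dim\Gamma\leq 1$.}
The hyperplanes that include some $W_u$, with $[u]\in\Gamma$, form a family of dimension at most $2$. The general hyperplane $H_1$ is not among them, so
\begin{equation}\label{delta3}
\dim(W_u\cap H_1)\leq n-3\quad\text{for every }u\neq 0.
\end{equation}
The pairs $([v],P)$, where $v\in Z^\circ$ and $P$ is a plane with $v\in P\subset W_v$, form an irreducible variety of dimension $(z-1)+(n-z)=n-1$. The closure of the set of these planes is thus an irreducible family $D$ of dimension at least $n-2$, and $\Lambda^2P\subset L$ for all $P\in D$.

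If the members of $D$ shared a vector $u\neq0$, we would have $\dim D\leq\dim W_u-2$, against \eqref{delta2}. By Lemma \ref{cone}, some member of $D$ lies in $H_1$. Lying in $H_1$ is locally defined by two equations, so such members fill an irreducible closed family $D'$ with $\dim D'\geq n-4\geq 2$.

By \eqref{delta3}, the members of $D'$ share no non-zero vector either. Lemma \ref{cone}, applied in $H_1$, shows that some of them lie in $H_2$. These form a family of dimension at least $n-6$, which embeds in $\PP L_2$. Hence $\dim L_2\geq n-5$, and Proposition \ref{corealt} is proved.

\section{Spaces of symmetric matrices with no apex}\label{symsection}

\begin{prop}\label{coresym}
In the symmetric setting, assume that $n=r+1$, that $S$ has no apex, that $N(S)=\{0\}$, and that $S$ contains a non-alternating form.
\begin{enumerate}[(a)]
\item In characteristic not $2$, either $r=4$ and $\dim S\leq 3$, or $r\geq 5$ and $\dim S\leq\binom{r-1}{2}+3$.
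\item In characteristic $2$, either $r\geq 3$ is odd and $\dim S\leq\binom{r}{2}+1$, or $r\geq 4$ is even and $\dim S\leq\binom{r-1}{2}+3$.
\end{enumerate}
\end{prop}

Set $m:=n-z+1$. For $v\in Z$ we have $v\in W_v$ by Lemma \ref{FA}, and $\dim W_v\geq m$, with equality on $Z^\circ$. The $\K$-points are dense in $Z$, because they include the kernels of the $\K$-points of $S^\circ$. Applying \eqref{dimW} and Lemma \ref{apexlemma}(c) to one of them gives $z\geq 3$. The sum of the spaces $W_v$, for $v\in Z^\circ$, is defined over $\K$, so Lemma \ref{apexlemma}(b) gives
\begin{equation}\label{sumW}
\sum_{v\in Z^\circ}W_v=E.
\end{equation}
Also $m\geq 2$. Otherwise $Z=E$, and every form of $S$ would be alternating.

We now work over $\Kb$. Let $L$ be the annihilator of $S$ in the degree $2$ part $\mathrm{Sym}^2E$ of the symmetric algebra; thus $vw\in L$ if and only if $w\in W_v$. Note that
$$\dim L\geq 3n-6\iff\dim S\leq\binom{r-1}{2}+3,\qquad 3n-6=n+2m+2z-8.$$

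\subsection{Counting along a general flag}

Take a general flag $E=H_0\supset H_1\supset\cdots$, with $\codim H_j=j$. Set
$$L_j:=L\cap\mathrm{Sym}^2H_j,\qquad\lambda_j:=\dim L_{j-1}/L_j.$$
For $1\leq j\leq z$, there is a vector $v\in Z\cap H_{j-1}$ outside $H_j$. Multiplication by $v$ embeds $W_v\cap H_{j-1}$ in $L_{j-1}/L_j$, so
\begin{equation}\label{col1}
\lambda_j\geq\max(1,\,m-j+1)\qquad(1\leq j\leq z).
\end{equation}

Let $0\leq j\leq\min(z,m)-2$. The cone $Z\cap H_j$ is irreducible and spans $U\cap H_j$. The pairs $(v,H_j)$ with $v\in Z^\circ\cap H_j$ form an irreducible variety that dominates the Grassmannian. An open condition that holds for one such pair therefore holds, when $H_j$ is general, for general $v\in Z\cap H_j$. In particular,
$$Z_j:=\{v\in Z^\circ\cap H_j:\ \dim(W_v\cap H_j)=m-j\}$$
is dense and open in $Z\cap H_j$. Set $F_j:=\sum_{v\in Z_j}(W_v\cap H_j)$. Then $F_0=E$ and $F_j\supset U\cap H_j$. We claim that
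\begin{equation}\label{col2}
\lambda_{j+1}\geq\dim F_j\qquad(0\leq j\leq\min(z,m)-2).
\end{equation}
Indeed, write $H_j=\Kb e\oplus H_{j+1}$, so that $\mathrm{Sym}^2H_j/\mathrm{Sym}^2H_{j+1}=\Kb e^2\oplus eH_{j+1}$. For $v\in Z_j\smallsetminus H_{j+1}$, the image of $L_j$ includes $e(W_v\cap H_{j+1})$. By Lemma \ref{family} it includes $e(F_j\cap H_{j+1})$, which has dimension $\dim F_j-1$. It also contains the class of $v^2$, which is not in $eH_{j+1}$. This proves \eqref{col2}. In particular $\lambda_1=n$.

\subsection{Case 1: $m>z$.}

Here $m\geq 4$ and $n\geq 6$. By \eqref{sumW}, two general vectors $v,v'$ of $Z$ satisfy $W_v\neq W_{v'}$. Pick $w\in W_{v'}\smallsetminus W_v$. Since $m\geq 4$, some hyperplane $H$ contains $v,v',w$ and includes neither $W_v$ nor $W_{v'}$. Then
$$W_v\not\subset H,\qquad W_{v'}\not\subset H,\qquad W_{v'}\cap H\not\subset W_v.$$
Together these conditions are open on the variety of triples $(v,v',H)$ in which $v,v'$ are independent vectors of $Z^\circ\cap H$. That variety is irreducible and dominates $\PP E^*$. Hence the conditions can be met with $H=H_1$, which gives $\dim F_1\geq m$.

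By \eqref{col1} and \eqref{col2}, we have $\lambda_2\geq m$, $\lambda_3\geq m-2$, and $\lambda_j\geq 2$ for $4\leq j\leq z$. Thus
$$\dim L\geq n+m+(m-2)+2(z-3)=3n-6.$$
Since $3n-6\geq 2n-2$, we also have $\dim S\leq\binom r2+1$. This proves the proposition in this case, in every characteristic.

\subsection{Case 2: $m\leq z$, in characteristic not $2$.}

The quadratic forms of $S$ vanish on $Z$. So $T_vZ\subset W_v$ at every smooth point $v\in Z^\circ$. It follows that $m=z$ and $W_v=T_vZ\subset U$. Then $U=E$ by \eqref{sumW}, and $n=2z-1\geq 5$.

By \eqref{col2}, $\lambda_2\geq n-1$. By Lemma \ref{bertini}, $Z\cap H_2$ contains a basis of $H_2$, and the squares of its vectors lie in $L_2$. Hence $\dim L\geq n+(n-1)+(n-2)=3n-3$. For $n=5$ this reads $\dim S\leq 3$, and for $n>5$ it is more than we need.

\subsection{Case 3: $m\leq z$, in characteristic $2$.}

The vectors $v$ with $S(v,v)=0$ form a proper subspace. Hence $U\neq E$, and the forms of $S$ are alternating on $U$.

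Assume first that $m=2$. Then $Z=U$ is a hyperplane, and $r=z\geq 3$. For $A\in S^\circ$, the alternating form $A|_U$ has size $r$ and is degenerate. If $r$ were even, a linear form with kernel $U$ would be an apex. So $r$ is odd. By \eqref{col1}, $\dim L\geq n+(z-1)=2n-2$, that is, $\dim S\leq\binom r2+1$.

Assume now that $m\geq 3$, so that $n\geq 5$, and let $1\leq j\leq m-2$. By \eqref{sumW} there are $v\in Z^\circ$ and $w\in W_v\smallsetminus U$. Some subspace of codimension $j$ contains $v$ and $w$ and meets $W_v$ in dimension $m-j$. By openness, $W_v\cap H_j\not\subset U$ for general $v\in Z_j$. Hence $F_j$ properly includes $U\cap H_j$, and $\lambda_{j+1}\geq z-j+1$.

Therefore $\lambda_2\geq z$, $\lambda_j\geq 3$ for $3\leq j\leq m-1$, and $\lambda_j\geq 1$ for $m\leq j\leq z$. Summing,
$$\dim L\geq n+z+3(m-3)+(z-m+1)=3n-6.$$
As in Case 1, this suffices for both parities of $r$. Proposition \ref{coresym} is proved.

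\section{Proof of the theorems for large fields}\label{largesection}

\subsection{Another expression of the threshold}

Set $p(n,s):=a_{n,s,0}$ in the alternating setting and $p(n,s):=s_{n,s,0}$ in the symmetric one. Then
\begin{equation}\label{prec}
p(n,s+1)=p(n-1,s)+n+1-\eps.
\end{equation}
Define $c(\rho)$ by the following table, with $c(\rho):=-\infty$ for all other $\rho$.
\begin{center}
\begin{tabular}{l|l}
alternating & $\binom{\rho-1}{2}+3$ for even $\rho\geq 4$\\[1mm]
symmetric, characteristic not $2$ & $3$ for $\rho=4$;\quad $\binom{\rho-1}{2}+3$ for $\rho\geq 5$\\[1mm]
symmetric, characteristic $2$ & $\binom{\rho}{2}+1$ for odd $\rho\geq 3$;\quad $\binom{\rho-1}{2}+3$ for even $\rho\geq 4$
\end{tabular}
\end{center}
We claim that
\begin{equation}\label{theta}
\theta(n,r)=\max_{s\geq 0}\bigl(p(n,s)+c(r-2s)\bigr).
\end{equation}
The right-hand side is convex in $s$ on the range where $c$ is given by a binomial formula, so only the ends of that range matter. This gives \eqref{theta}, except in Theorem \ref{mainsym} with $r=2k\geq 8$, where we must still discard the term $p(n,k-3)+13$. If $n-k\geq 7$, it is at most $p(n,k-2)+3$. Otherwise $(n,r)$ is $(9,8)$, $(10,8)$ or $(11,10)$, and the term is at most $c(r)$.

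For the values of $(n,r)$ that are not covered by the main theorems, we take \eqref{theta} as the definition of $\theta(n,r)$.

\subsection{Linear subspaces over infinite fields}

\begin{prop}\label{infinite}
Let $\K$ be infinite, and let $S$ be a linear space with $\urk S\leq r<n$ that is not $r$-compressed. Then $\dim S\leq\theta(n,r)$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being void. The whole space of forms is spanned by its elements of rank $\eps$, and adjoining one of them to $S$ raises the upper-rank by at most $\eps$. We can therefore enlarge $S$ so that $\urk S=r$.

Suppose that $S$ has an apex, with kernel $H$. A compression pair for $S|_H$, relative to $(n-1,r-2)$, would be one for $S$. So $S|_H$ is not $(r-2)$-compressed. By induction and \eqref{prec},
$$\dim S\leq\theta(n-1,r-2)+n+1-\eps\leq\theta(n,r).$$

Suppose that $S$ has no apex. Put $\nu:=r+2$ if all the forms of $S$ are alternating, and $\nu:=r+1$ otherwise. Then $\codim N(S)\geq\nu$, since otherwise $E$ and a subspace of $N(S)$ would form a compression pair.

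As long as $n>\nu$, replace $S$ with its restriction to a general hyperplane. By Proposition \ref{projection}, this preserves the dimension, the upper-rank, the absence of an apex and the inequality $\codim N(S)\geq\nu$. It also preserves the existence of a non-alternating form. We end with $n=\nu$ and $N(S)=\{0\}$. Proposition \ref{corealt} or \ref{coresym} then gives $\dim S\leq c(r)\leq\theta(n,r)$.
\end{proof}

\subsection{Affine subspaces over arbitrary fields}

\begin{Def}
An affine space $\calS$ of forms is \textbf{$r$-defective} if $\urk\calS\leq r$ but its extension to $\Kb$ has upper-rank greater than $r$.
\end{Def}

\begin{prop}\label{nondefective}
Let $\K$ be any field, and let $\calS$ be an affine space with $\urk\calS\leq r<n$ and $\dim\calS>\theta(n,r)$. If $\calS$ is not $r$-defective, then it is $r$-compressed.
\end{prop}

\begin{proof}
The minors of size $r+1$ vanish as polynomials on $\calS$. Being homogeneous, they vanish as polynomials on its linear span $S$. By Proposition \ref{infinite}, the space $S\otimes\K(t)$ has a compression pair $(V_1,V_2)$.

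Let $R$ be the localization of $\K[t]$ at $(t)$. Each $V_i\cap R^n$ is a direct summand of $R^n$ of rank $\dim V_i$. Reducing modulo $t$ gives a compression pair for $S$.
\end{proof}

The rank condition is defined by minors of degree $r+1$, or, in the alternating setting, by Pfaffians of degree $r/2+1$. If $\#\K$ exceeds that degree, no space is $r$-defective. This proves Theorem \ref{mainsym2}, and Theorems \ref{mainalt} and \ref{mainsym} under their first assumption on $\K$.

\section{Proof of the theorems for small fields}\label{smallsection}

In this section $\K=\F_q$. We assume that $q\geq 4$ in the alternating setting, and that $q\geq 7$ is odd in the symmetric setting. By the degree count just made, an $r$-defective space has $r\geq 6$. The translation space of an affine space $\calS$ is denoted by $S$. In view of Proposition \ref{nondefective}, it remains to prove the following.

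\begin{prop}\label{defective}
If $r\geq 130$, every $r$-defective space has dimension at most $\theta(n,r)$.
\end{prop}

\subsection{Hyperplanes with $S_H=\{0\}$}

We need the extraction lemmas \cite[Lemmas 2.4 and 2.5]{dSP1}, in the following form. Let $x,y$ be independent linear forms and $0<\rho<n$. If $\rk(A+t\,x\cdot y)\leq\rho$ for all $t\in\K$, then $A$ has rank at most $\rho-2$ on $\Ker x\cap\Ker y$.

The count in the next proof resembles the one used for locally linearly dependent operators in \cite{MS}.

\begin{lemme}\label{fewx}
Let $\calS$ be an affine space with $\urk\calS\leq r$ and no apex, where $r\geq 6$ and $n>r+\eps$. Fewer than $q^n/3$ non-zero linear forms $x$ satisfy $S_{\Ker x}\neq\{0\}$.
\end{lemme}

\begin{proof}
Under our assumptions on $q$, the elements of $S_{\Ker x}$ are products $x\cdot y$. For $y\neq 0$ set $X_y:=\{x:\ x\cdot y\in S\}$. Choose $y_0$ for which $\tau:=\dim X_{y_0}$ is maximal. Put $H:=\Ker y_0$, and denote restriction to $H$ by a bar. The space $\calT:=\calS|_H$ has upper-rank $\rho\in\{r-1,r\}$. Fix $B\in\calT$ of rank $\rho$.

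Let $M\subset H$ be the common kernel of the forms $\bar x_0$, for $x_0\in X_{y_0}$. It has codimension at least $\tau-1$ in $H$. If $\bar x_0\neq 0$, then $\calT$ has upper-rank at most $r-2$ on $\Ker\bar x_0$, by extraction. So \eqref{rank} gives
\begin{equation}\label{inM}
\Ker B'\subset M\quad\text{for every $B'\in\calT$ of rank $\rho$.}
\end{equation}
In particular $Y:=\{y\in E^*:\ \bar y\in B(M)\}$ has dimension at most $r-\tau+2$.

Now let $x\cdot y\in S$ be non-zero, with $\bar x\notin\im B$. Then $B$ has rank $\rho$ on $\Ker\bar x$. We can write
$$\bar y=Bw+\lambda\bar x,\qquad\text{with $w\in\Ker\bar x$ and $B(w,w)=0$.}$$
Indeed, take $w=0$ if $\bar y\in\K\bar x$, and otherwise use extraction in $\calT$ together with \eqref{rank}.

Let $g$ be the automorphism $u\mapsto u+\bar x(u)w$ of $H$. The form $B':=B(g\,\cdot,g\,\cdot)$ has rank $\rho$ and equals $B+\bar x\cdot Bw$. Choose $v\in\Ker B$ with $\bar x(v)=1$. Then $v-w\in\Ker B'$ and $\bar x(v-w)=1$, so $\bar x\notin\im B'$. Moreover $\calT$ contains
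$$B+\bar x\cdot\bar y=B'+\lambda\,\bar x\cdot\bar x.$$
In the symmetric setting this forces $\lambda=0$, since the rank would otherwise be $\rho+1$. In the alternating setting we replace $y$ with $y-\lambda x$, and again $\lambda=0$. Thus $B'\in\calT$. By \eqref{inM}, both $v$ and $v-w$ lie in $M$. Hence $w\in M$ and $y\in Y$.

Every form $x$ to be counted therefore satisfies $\bar x\in\im B$, or lies in $X_y$ for some non-zero $y\in Y$. Their number is at most
$$q^{r+1}+\frac{q^{r-\tau+2}}{q-1}\,q^\tau=q^{r+2}\Bigl(\frac1q+\frac1{q-1}\Bigr).$$
This is less than $q^n/3$ when $q\geq 7$ and $n\geq r+2$, and when $q\geq 4$ and $n\geq r+3$.
\end{proof}

\subsection{Non-singular matrices in spaces of small codimension}

We view the symmetric or alternating tensors of $E\otimes E$ as maps from $E^*$ to $E$. They form the dual of the space of forms, with $v\cdot w$ acting as $A\mapsto A(v,w)$.

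\begin{lemme}\label{growth}
Let $\calD$ be a set of non-zero tensors of rank at most $2$, and let $\sigma\geq 0$. Assume that no non-zero vector lies in the range of more than $q^\sigma$ elements of $\calD$. If $\#\calD\geq q^{\sigma+3i}$ for an integer $i\geq 1$, then $\dim\Vect\calD\geq 3\binom i2$.
\end{lemme}

\begin{proof}
We use induction on $i$, the case $i=1$ being trivial. Let $i\geq 2$, and for $x\in E^*$ set $\calD_x:=\{\omega\in\calD:\ \omega x=0\}$.

Given $\omega\in\calD$, at most $q^3$ tensors have their range in that of $\omega$. For any other $\omega'\in\calD$, a random $x$ satisfies $\omega x=0\neq\omega'x$ with probability at least $q^{-2}(1-q^{-1})$. As $\#\calD\geq q^6$, some $x$ satisfies
$$\#\calD_x\cdot\#(\calD\smallsetminus\calD_x)\geq q^{-2}(1-q^{-1})(1-q^{-3})(\#\calD)^2\geq q^{-3}(\#\calD)^2.$$
Both factors on the left are then at least $q^{\sigma+3(i-1)}$.

The map $\omega\mapsto\omega x$ takes each non-zero value at most $q^\sigma$ times on $\calD$. So its rank on $\Vect\calD$ is at least $3(i-1)$. Its kernel includes $\calD_x$, to which we apply the induction hypothesis.
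\end{proof}

\begin{lemme}\label{moment}
Let $\calS$ be an affine space of forms on a space $E'$ of dimension $N\geq 120$, with $N$ even in the alternating setting. Assume that $\codim\calS\leq 3N+11$ and that $\dim Sv\geq 10$ for all $v\neq 0$. Then $\calS$ contains a non-singular form.
\end{lemme}

\begin{proof}
Let $\calD$ be the set of all $v\cdot w$ with $v,w$ independent and $S(v,w)=0$. It lies in the annihilator $L$ of $S$, and $\dim L\leq 3N+11$. We first prove that $\#\calD<2q^{N-4}$.

Set $i:=\lceil\sqrt{2N}\rceil+1$ and $h:=3i$. Since $N\geq 120$, we have $3\binom i2>3N+11$ and $h+5\leq N/2$.

Call a non-zero vector $u$ \emph{large} if $\dim W_u>N/2$. If $u_1,\dots,u_7$ were large and independent, the subspace $\sum_ju_j\cdot W_{u_j}$ of $L$ would have dimension at least
$$\sum_{j=1}^7(\dim W_{u_j}-j)>\frac{7N}{2}-28>3N+11.$$
So there are at most $q^6$ large vectors. Since $\dim W_u\leq N-10$, at most $q^{N-4}$ elements of $\calD$ can be written $u\cdot w$ with $u$ large. Let $\calD'$ consist of the other elements.

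Fix $u\neq 0$, and consider the elements $\omega\in\calD'$ whose range contains $u$. The image of $\omega$ among the tensors on $E'/\K u$ has rank at most $1$.
\begin{itemize}
\item If that image is zero, then $\omega=u\cdot w$ with $w\in W_u$, and $u$ is not large. There are at most $q^{N/2}$ such $\omega$.
\item The images of rank $1$ lie in the image of $L$, so there are fewer than $q^{1+h}$ of them, by Lemma \ref{growth} with $\sigma=1$. Each one determines the range of $\omega$. So there are at most $q^{h+4}$ such $\omega$.
\end{itemize}
Lemma \ref{growth} with $\sigma=N/2+1$ now gives $\#\calD'<q^{N/2+1+h}\leq q^{N-4}$, and the bound on $\#\calD$ follows.

Each element of $\calD$ comes from at most $q^3$ pairs. Hence fewer than $q^N$ independent pairs $(v,w)$ satisfy $S(v,w)=0$.

Choose $A\in\calS$ at random. The probability that $Av=0$ is at most $q^{-N}\#W_v$. So the expected number of non-zero vectors in $\Ker A$ is at most
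$$q^{-N}\,\#\{(v,w):\ v\neq 0,\ S(v,w)=0\}.$$
In the alternating setting this is less than $q+1$, whereas a singular form has at least $q^2-1$ non-zero kernel vectors.

In the symmetric setting, a non-zero quadratic form has at most $2q^{N-1}$ zeros. The pairs with $w=0$, the other dependent pairs and the independent pairs thus contribute less than $1$, $2$ and $1$, respectively. A singular form has at least $q-1>4$ non-zero kernel vectors. In both settings, some $A\in\calS$ is non-singular.
\end{proof}

\begin{lemme}\label{base}
If $n=r+\eps\geq 126$, every $r$-defective space $\calS$ has dimension at most $\binom{r-1}{2}+3$.
\end{lemme}

\begin{proof}
Otherwise $\codim\calS\leq 3n-7$. For a subspace $V$ of $E$, set $S^V:=\{A\in S:\ AV=0\}$. Start from $V=\{0\}$, and adjoin to $V$ a vector $v\notin V$ with $\dim S^Vv\leq 12$ for as long as one exists. If we reached $\dim V=4$, we would have $\dim S/S^V\leq 48$, and so $\codim S\geq(4n-10)-48>3n-7$. Hence the process stops with $\dim V\leq 3$.

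Over $\Kb$ the space $\calS$ contains a non-singular form. Injectivity on $V$ is detected by minors of degree at most $3<q$. Therefore some $A_0\in\calS$ is injective on $V$.

Let $V^\perp$ be the orthogonal of $V$ for $A_0$, and set $E':=V^\perp/(V\cap V^\perp)$. Its dimension $N$ is at least $n-6$, and it is even in the alternating setting. The forms of $A_0+S^V$ induce an affine space $\calS'$ of forms on $E'$.

The translation space $S'$ is the restriction of $S^V$ to $E'$, viewed as a subspace of $E/V$ of codimension at most $3$. Thus $\codim S'\leq 3n-7\leq 3N+11$, and $\dim S'v\geq 13-3$ for all non-zero $v\in E'$. By Lemma \ref{moment}, some $A\in A_0+S^V$ induces a non-singular form on $E'$.

A vector of $\Ker A$ lies in $V^\perp$ and has zero class in $E'$. It then lies in $V$, on which $A$ is injective. So $A$ is non-singular, which contradicts $\urk\calS\leq r$.
\end{proof}

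\subsection{Proof of Proposition \ref{defective}}

Set $\beta(\rho):=\binom{\rho-1}{2}+3$ for $\rho\geq 126$, and $\beta(\rho):=\binom{\rho+1}{2}$ otherwise. We first show, by induction on $n$ and for all $r$, that an $r$-defective space $\calS$ satisfies
\begin{equation}\label{defbound}
\dim\calS\leq\max_{s\geq 0,\ r-2s\geq 6}\bigl(p(n,s)+\beta(r-2s)\bigr).
\end{equation}
Necessarily $n\geq r+\eps$. If $n=r+\eps$, then $\dim\calS\leq\beta(r)$ by Theorem \ref{old1} and Lemma \ref{base}. Let $n>r+\eps$.

If $\calS$ has an apex, its restriction to the kernel of that apex is $(r-2)$-defective. We conclude by induction and \eqref{prec}.

Assume that $\calS$ has no apex. In the extension of $\calS$ to $\Kb$, choose a form $A$ of rank greater than $r$. By \eqref{rank}, its rank on $\Ker x$ remains greater than $r$, except perhaps in the following cases:
\begin{itemize}
\item $A$ is singular and $x\in\im A$. This concerns at most $q^{n-1}$ forms $x\in E^*$.
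\item We are in the symmetric setting, $A$ is non-singular and $x^TA^{-1}x=0$. This concerns at most $2q^{n-1}$ forms $x\in E^*$.
\end{itemize}
In either case the proportion of exceptions is at most $2/7$. By Lemma \ref{fewx}, there is a hyperplane $H$ such that $S_H=\{0\}$ and $\calS|_H$ is $r$-defective. Induction gives \eqref{defbound}.

Now let $r\geq 130$. The terms of \eqref{defbound} with $s\leq 2$ occur in \eqref{theta}. The other terms are at most
$$f(s):=p(n,s)+\binom{r-2s+1}{2},\qquad 3\leq s\leq s_1:=\Bigl\lfloor\frac{r-6}{2}\Bigr\rfloor.$$
As $f$ is convex, it suffices to bound $f(s_1)$ and $f(3)$. We have $p(n,s+1)-p(n,s)\geq n-s-1$, so
$$f(s_1)\leq p(n,s_1)+28\leq p(n,s_1+1)\leq\theta(n,r).$$
If $3n\leq 4r-11$, then
$$f(3)\leq 3n+\binom{r-5}{2}\leq\binom{r-1}{2}+3\leq\theta(n,r).$$
Otherwise $n\geq(5r+9)/4$, because $r\geq 71$. Summing the inequalities $f(s+1)-f(s)\geq n-2r+3s$ gives
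$$f(s_1)-f(3)\geq(s_1-3)\Bigl(n-\frac{5r+9}{4}\Bigr)\geq 0.$$
This proves Proposition \ref{defective}, and completes the proofs of Theorems \ref{mainalt} and \ref{mainsym}.

\section{Optimality}\label{examplesection}

\subsection{Proof of Theorem \ref{optimal}}

Call a linear space $T$ of forms \textbf{expanding} if, for every subspace $V$, the span of $TV$ has dimension at least $\dim V$. The following spaces are expanding:
\begin{itemize}
\item a space that contains a non-singular form, or that includes an expanding space;
\item $\Mata_m(\K)$ for $m\geq 2$;
\item the block-diagonal sum of two expanding spaces;
\item the space $J$ of all $\begin{bmatrix}0&A\\A^T&0\end{bmatrix}$ with $A\in\Mata_3(\K)$.
\end{itemize}
For $J$, let $V'$ be the intersection of $V$ with the first factor $\K^3$, and $V''$ be its projection on the second. The span of $JV$ includes $0\oplus\Mata_3(\K)V'$, and it projects onto the span of $\Mata_3(\K)V''$ in the first factor. Its dimension is thus at least $\dim V'+\dim V''=\dim V$.

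Suppose that the restriction of $S$ to a subspace $F$ is expanding. If $S(V_1,V_2)=0$, then $\dim(V_1\cap F)+\dim(V_2\cap F)\leq\dim F$. This rules out compression pairs of the first kind when $\dim F=r+1$, and of both kinds when $\dim F=r+2$.

Choose $s$ that achieves the maximum in \eqref{theta}, and set $\rho:=r-2s$. We shall give an expanding space $C$ of matrices of size $\rho+\eps$, with $\urk C\leq\rho$ and $\dim C=c(\rho)$. Let $S$ then consist of all the alternating, or symmetric, matrices
$$\begin{bmatrix}
[?]_{s\times s}&[?]&[?]\\
[?]&M&[0]\\
[?]&[0]&[0]
\end{bmatrix}\qquad\text{with }M\in C.$$
We have $\urk S\leq r$ and $\dim S=\theta(n,r)$. The last block has size at least $s$. On a suitable coordinate subspace of dimension $r+\eps$, the restriction of $S$ includes the block-diagonal sum of $C$ and of the line spanned by a non-singular matrix of size $2s$. This restriction is expanding. So $S$ is not $r$-compressed, provided that we exclude pairs of the second kind in example (e) below.

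Here are the spaces $C$.
\begin{enumerate}[(a)]
\item Alternating setting: $C=\Mata_3(\K)\oplus\Mata_{\rho-1}(\K)$.

\item Characteristic not $2$ and $\rho\geq 5$: $C$ consists of all $\begin{bmatrix}M&B\\B^T&0\end{bmatrix}$ with $M\in\Mats_{\rho-2}(\K)$, $B=\begin{bmatrix}A\\0\end{bmatrix}$ and $A\in\Mata_3(\K)$. The last three columns are dependent, and $C$ includes a space congruent to $J\oplus\Mats_{\rho-5}(\K)$.

\item Characteristic not $2$ and $\rho=4$: $C$ is the space of quadratic forms spanned by the $2$ by $2$ minors of $\begin{bmatrix}x_0&x_1&x_3\\x_1&x_2&x_4\end{bmatrix}$. Each of its elements is a $2$ by $2$ determinant of linear forms, so it has rank at most $4$. These minors generate the ideal of the smooth cubic scroll in $\PP^4$.

If $C$ were not expanding, there would be subspaces with $C(V_1,V_2)=0$ and $\dim V_1+\dim V_2\geq 6$. Replacing them with their intersection and their sum, as in \cite[Corollary 2.4]{Mokhtar}, we can assume that $V_1\subset V_2$. A non-zero $v\in V_1$ lies on the scroll, so $\dim Cv=2$ and $\dim V_2\leq 3$. Then $V_1=V_2$ gives a projective plane in the scroll, which is absurd.

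\item Characteristic $2$ and $\rho$ odd: $C=\Mata_\rho(\K)\oplus\Mats_1(\K)$.

\item Characteristic $2$ and $\rho$ even: $C=\Mata_{\rho-1}(\K)\oplus\Mats_2(\K)$. A pair of the second kind would lie in $\{v:\ S(v,v)=0\}$. That space has dimension $n-s-2$, and $S$ restricts to $\Mata_{\rho-1}(\K)\oplus 0$ on it. Hence
$$\dim V_1+\dim V_2\leq 2(n-s-2)-(\rho-1)=2n-r-3,$$
a contradiction.
\end{enumerate}

\subsection{The fields with two or three elements}\label{smallexamples}

Let $\K=\F_q$ with $q\in\{2,3\}$, and let $n=r+\eps\geq 6$. Consider the affine space of all matrices
$$\begin{bmatrix}M&B\\ \pm B^T&[0]_{q\times q}\end{bmatrix},\qquad B=\begin{bmatrix}T\\0\end{bmatrix}.$$
Here $M$ is an arbitrary alternating, or symmetric, matrix of size $n-q$, and $T$ is an upper-triangular $q$ by $q$ matrix with diagonal $(a+\lambda)_{\lambda\in\F_q}$ for some $a\in\F_q$.

Since $\det T=0$, the upper-rank is at most $r$. The space is not $r$-compressed, because its extension to $\Kb$ contains a non-singular matrix. Its dimension is $\binom r2+2$ for $q=2$ and $\binom{r-1}{2}+4$ for $q=3$. For these values of $n$, the thresholds of Theorems \ref{mainalt} and \ref{mainsym} equal $\binom{r-1}{2}+3$. So the conclusion of Theorem \ref{mainalt} fails over $\F_2$ and $\F_3$ for every even $r\geq 4$, and that of Theorem \ref{mainsym} fails over $\F_3$ for every $r\geq 5$.

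\end{document}
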